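# Generators of preprojective cohomological Hall algebras via the Cayley trick

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Schiffmann–Vasserot generation theorem for the cohomological Hall algebras of an arbitrary quiver, in its integral and localized forms. The main step, Kirwan surjectivity, needs no compactification and no resolution of the diagonal. It follows from the fact that each linear combination of the moment map equations can be solved linearly on the stable locus. Purity, torsion-freeness and faithfulness are by-products.

## 1. Introduction

### 1.1. Statement

Let $Q=(I,\Omega)$ be a finite quiver, with loops allowed. Put $\bar\Omega=\Omega\sqcup\Omega^*$, and let $\varepsilon=1$ on $\Omega$ and $\varepsilon=-1$ on $\Omega^*$.

For an $I$-graded complex vector space $V$ of dimension $v$, let $G=\prod_i GL(V_i)$, with Lie algebra $\mathfrak g$. Let $R=R(v)$ be the space of representations $b=(b_a)_{a\in\bar\Omega}$ on $V$. Write $x=(b_a)_{a\in\Omega}$, $y=(b_a)_{a\in\Omega^*}$, and
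$$\mu(b)=\sum_{a\in\bar\Omega}\varepsilon(a)\,b_ab_{a^*}.$$
A torus $T$ rescales the arrows so that $\mu$ has weight $\hbar$.

A *flag* is a chain $F=(0=F_0\subset\dots\subset F_r=V)$ of $I$-graded subspaces, with repetitions allowed. Its *type* is $\nu=(\dim F_p/F_{p-1})_p$. Put
$$R_F=\{b: xF_p\subset F_{p-1},\ yF_p\subset F_p\text{ for all }p\},\qquad \Lambda_F=R_F\cap\mu^{-1}(0).$$
Let $\Lambda^0(v)$ be the union of all $\Lambda_F$. Let $\Lambda^1(v)$ be the union over those flags for which each $F_p/F_{p-1}$ is supported at one vertex.

Let $M_*$ be rational Borel–Moore homology $H_*$ or rational Chow groups $A_*$. Put $\Bbbk=M_T^*$, $K=\operatorname{Frac}\Bbbk$ and $S_v=M^*_{T\times G}$. The cohomological Hall algebras are
$$Y^\flat=\bigoplus_vM_*^{T\times G}(\Lambda^\flat(v))\quad(\flat=0,1),\qquad Y=\bigoplus_vM_*^{T\times G}(\mu^{-1}(0)).$$
Their products, and their actions on the homology of quiver varieties, are the constructions of [SV13, YZ], as in [SV]. Let $e_v\in Y^0(v)$ be the class of the zero section $\{x=0\}$. It is also defined in $Y^1(v)$ when $v$ is supported at one vertex.

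**Theorem 1.** *Let $Q$, $T$ and $M_*$ be as above.*

**(a)** *The $\Bbbk$-algebra $Y^0$ is generated by the subspaces $S_v\cap e_v$, $v\in\mathbb N^I$.*

**(b)** *The $\Bbbk$-algebra $Y^1$ is generated by the $S_v\cap e_v$ with $v=\delta_i$, or with $v=l\delta_i$ where $l\ge2$ and $i$ carries a loop.*

**(c)** *If $i$ carries exactly one loop, of weight $t\neq0$, the generators with $v=l\delta_i$, $l\ge2$, are redundant in $Y^1[t^{-1}]$.*

**(d)** *Suppose $M=H$ and $T$ contains the homotheties of $R$. Then $Y^1_K\cong Y^0_K\cong Y_K$. This algebra is generated by the $S_v\cap e_v$ with $v=\delta_i$, or with $v=l\delta_i$ where $i$ carries at least two loops.*

The extended algebras $\mathbf Y^\flat$ of [SV] are obtained by adjoining $\mathbf Y(0)=\Bbbk[p_{i,k}]$, with $[p_{i,k},\alpha]=\operatorname{ch}_k(V_i)\cap\alpha$. The classes $\operatorname{ch}_k(V_i)$ generate $S_v$. So the extended algebras are generated by $\mathbf Y(0)$ and the listed classes $e_v$ alone. Theorem 1 therefore contains the main theorem of [SV], namely Theorem B(d),(e) and its integral form, Theorem 5.18.

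The same method gives the other structural results of [SV]. Let $\theta$ and $\theta^*$ be the cocharacters scaling only $x$ and only $y$, respectively. Let $\iota:Y^\flat(v)\to M_*^{T\times G}(R)=S_v$ be the pushforward.

**Theorem 2.** *Let $M=H$ and $\flat\in\{0,1\}$.*

**(a)** *$Y^\flat(v)$ is pure, even, free over $\Bbbk$, and spanned by algebraic cycles.*

**(b)** *If $T$ contains $\theta$ and $\theta^*$, then $\iota$ is injective. Hence $Y^\flat(v)$ is torsion-free over $S_v$, and $Y^\flat$ acts faithfully on the homology $\bigoplus_{v,w}H_*^{T\times G(w)}(\mathfrak M(v,w))$ of the Nakajima varieties.*

The Poincaré series in [SV, Theorem A(d)] follows formally from (a) and the point count of [BSV], exactly as in [SV]. Theorem 2 is not used to prove Theorem 1.

### 1.2. Previous proofs

The only proof of the integral theorem that I know is that of [SV]. It has five main steps:

1. A crystal-type induction reduces to quivers with one vertex.
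2. For two or more loops, $\Lambda_F$ is shown to be irreducible. This uses Bozec's classification of components [B], the 2-Calabi–Yau property and a point count.
3. Kirwan surjectivity is proved for graded quiver varieties, by compactifying them with an auxiliary quiver and resolving the diagonal.
4. The result is transferred from Chow groups to homology through Lagrangian quiver varieties.
5. For the localized statement, one-loop vertices are treated using torsion-freeness and Neguț's theorem on wheel conditions.

Step 3 can instead be deduced from the theorem of McGerty and Nevins [MN]; see [VV, Lemma 8.2]. Their proof also uses a compactification and the diagonal, and it remains an input in recent work such as [DH].

After localization more is known. Starting from [SV], Neguț [N] showed that the degrees $\delta_i$ alone generate $Y_K$. Jindal–Neguț [JN] and Muthiah–Weekes [MW] proved the corresponding statement for the localized shuffle algebra. Combined with torsion-freeness, this gives another route to localized generation. The paper [JN] also finds generators for a different integral form, the loop-nilpotent one. These results do not give Theorem 1(b) for general quivers, and I do not reprove them.

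### 1.3. What is new

The contribution is the proof. Lemma 3 and the identity (4) replace step 3, and they also give the transversality that makes step 2 unnecessary. One stratification handles all quivers at once, which removes step 1. Step 4 shrinks to a standard purity statement, and step 5 to one residue computation.

The stratification and the triangularity argument extend those used for one vertex in [B, SV]. The Cayley trick is classical; see [J, Theorem 3.1] for Chow groups. We prove the part we need. Fixing the Lagrange multiplier first is an idea familiar from point counts and dimensional reduction [CBV, D]. I have not found the resulting proof of Kirwan surjectivity in the literature.

## 2. Standard tools

We use the basic operations of equivariant intersection theory [F, EG], together with the following three facts.

The group $H_k$ has weights $\ge-k$. Let $M_*^{\rm pure}$ denote $\bigoplus_kW_{-k}H_k$ if $M=H$, and $A_*$ if $M=A$. Pure parts are preserved by proper pushforward, smooth pullback, Gysin maps between smooth varieties, and Chern classes.

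**(F1)** For $X'\subset X$ closed, $M_*(X')\to M_*(X)\to M_*(X\setminus X')$ is exact. It is also exact on pure parts, and there the last map is onto. For homology, apply the exact functor $W_{-k}$ to the long exact sequence; compare [T].

**(F2)** Pullback along an affine bundle is bijective.

Both facts hold equivariantly. The third is needed only when $M=H$.

**(F3)** Let $\mathcal C$ be a closed invariant cone in a space of quiver representations. Let $V''$ be the sum of the vector spaces at some of the vertices, and $L''$ the product of their general linear groups. Let $\mathcal C^s$ consist of the representations with no nonzero subrepresentation inside $V''$. Then $L''$ acts freely on $\mathcal C^s$, and $X=\mathcal C^s/L''$ is projective over $\mathcal C/\!/L''$ [K]. Homotheties contract $\mathcal C/\!/L''$ to a point. Hence their fixed locus in $X$ is projective, and $H^*(X)$ is pure if $X$ is smooth [HRV, §1.3].

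**Products of zero sections.** Let $F$ have type $\nu$ and stabilizer $P\subset G$. Let $L$ be a Levi factor and $\mathfrak n$ the nilradical of $\operatorname{Lie}P$. Then $\mu(R_F)\subset\mathfrak n$. Let $[\Lambda_F]^{\rm vir}=0^![R_F]$ be the refined pullback along $\{0\}\subset\mathfrak n$. Using the proper map $\pi_F:G\times_P\Lambda_F\to\Lambda^\flat(v)$, put
$$\Phi_\nu(f)=\pi_{F*}\big(f\cap[\Lambda_F]^{\rm vir}\big),\qquad f\in M^*_{T\times L}=\textstyle\bigotimes_pS_{\nu_p}.$$

The $r$-fold Hall product is refined pullback along
$$\{b\text{ preserving }F\}\to\mathfrak n\times\textstyle\prod_pR(\nu_p),\qquad b\mapsto(\mathfrak n\text{-part of }\mu(b),\ \text{diagonal blocks of }b),$$
followed by pushforward. The class of $\{0\}\times\prod_p\{x=0\}$ pulls back to $0^![R_F]$. Thus
$$\Phi_\nu(f_1\otimes\dots\otimes f_r)=(f_r\cap e_{\nu_r})\star\dots\star(f_1\cap e_{\nu_1}).\tag{1}$$
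By the projection formula, $\Phi_\nu$ is $S_v$-linear.

## 3. A lemma on zero loci

**Lemma 3.** *Let $\Gamma$ be a product of general linear groups, and $\mu:E\to N$ an equivariant polynomial map between representations of $\Gamma$. Let $U\subset E$ be open and invariant, and put $Z=U\cap\mu^{-1}(0)$. Let $\mathbb P$ be the space of lines in $N^*$. Suppose that subspaces $D_u\subset E$ are given for $[u]\in\mathbb P$, such that:*

1. *the function $u\circ\mu$ is affine-linear on every coset of $D_u$, and is non-constant on every coset that meets $U$;*
2. *$\mathbb P$ has a finite partition into invariant locally closed pieces, over each of which the $D_u$ form an equivariant subbundle.*

*Then $\mu|_U$ is a submersion, and $M_*^{\Gamma,\rm pure}(Z)=M_\Gamma^*\cap[Z]$.*

*Proof.* If $N=0$, this follows from (F1) and (F2). Assume $N\ne0$. By condition 1, $d(u\circ\mu)$ is nowhere zero on $U$ for every $u\ne0$. So $\mu|_U$ is a submersion, and the projection
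$$\rho:\mathcal H=\{(b,[u])\in U\times\mathbb P:u(\mu(b))=0\}\longrightarrow\mathbb P$$
is smooth.

We first show that $\rho^*$ is onto on equivariant pure parts. Let $B$ be an invariant locally closed subset of one piece. In the vector bundle $E/D\to B$, consider the open set of cosets on which $u\circ\mu$ is non-constant. The equation $u\circ\mu=0$ cuts out an affine hyperplane in each such coset, and so defines an affine bundle over this open set. By condition 1, $\rho^{-1}(B)$ is open in that affine bundle. Hence pullback from $B$ to $\rho^{-1}(B)$ is onto, by (F1) and (F2). Noetherian induction on the closed invariant subsets of $\mathbb P$, using (F1), shows that $\rho^*$ is onto.

Now consider the inclusion $j:Z\times\mathbb P\to\mathcal H$ and the projection $\mathrm{pr}:Z\times\mathbb P\to Z$. The normal bundle of $j$ is $\mathcal K=\ker(N\to\mathcal O(1))$. It has rank $d=\dim\mathbb P$, and $\int_{\mathbb P}c_d(\mathcal K)=(-1)^d$.

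Given a pure class $\alpha$ on $Z$, write $j_*\mathrm{pr}^*\alpha=\rho^*\beta$. The self-intersection formula gives
$$(-1)^d\alpha=\mathrm{pr}_*j^*j_*\mathrm{pr}^*\alpha=\mathrm{pr}_*j^*\rho^*\beta=\Big(\int_{\mathbb P}\beta\Big)\cap[Z].\qquad\square$$

**Example.** Take the framed double quiver, with $N=\mathfrak g$, and let $U$ be the set of representations with no nonzero subrepresentation inside $V$. For $0\neq u\in\mathfrak g$, let $D_u$ consist of the representations all of whose arrows vanish on $uV$. For $s\in D_u$,
$$\operatorname{tr}(\mu(b+s)u)=\operatorname{tr}(\mu(b)u)+\sum_a\varepsilon(a)\operatorname{tr}(s_ab_{a^*}u),$$
where the sum includes the framing arrows. This is constant in $s$ only if $uV$ is a subrepresentation of $b$, which is impossible for $b\in U$.

So the rational Chow ring of $\mathfrak M(v,w)$ is generated by tautological classes. By (F3), so is its rational cohomology. This is the theorem of [MN] for rational coefficients and the standard stability condition. The next section is a filtered version of this computation.

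## 4. The canonical flag

We treat $\flat=0$ and $\flat=1$ together, by giving each vertex a *colour* $c(i)\in\mathbb Z/n$. For $\flat=0$ take $n=1$. For $\flat=1$ take $n=|I|$ and $c$ bijective.

Call a flag *coloured* if $F_p/F_{p-1}$ is supported on vertices of colour $p\bmod n$, for all $p$. By inserting repetitions, we see that $\Lambda^\flat(v)$ is the union of the $\Lambda_F$ over coloured flags.

For $b\in R$, put $F_0(b)=0$. Let $F_p(b)/F_{p-1}(b)$ be the largest subrepresentation of $V/F_{p-1}(b)$ that has colour $p$ and is killed by $x$. Induction on $p$ gives
$$F\text{ coloured and }b\in R_F\quad\Longrightarrow\quad F_p\subset F_p(b)\text{ for all }p.\tag{2}$$
If $F_{p+n}(b)=F_p(b)$, the chain is constant from then on. So if it reaches $V$, it does so by step $r=n\dim V$. We may therefore use only flags of this length.

Fix a coloured flag $F$, and put
$$U=\{b\in R_F:F(b)=F\},\qquad Z=U\cap\mu^{-1}(0).$$
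Split the flag as $V=\bigoplus_pV^p$, and put $V''=\bigoplus_{p>n}V^p$. Write $L=L'\times L''$, where $L'$ acts on the $V^p$ with $p\le n$ and $L''$ on the others.

For an arrow $a:i\to j$, define $d_a\equiv c(i)-c(j)\pmod n$ by requiring $1\le d_a\le n$ if $a\in\Omega$, and $0\le d_a<n$ if $a\in\Omega^*$. Then $d_a+d_{a^*}=n$. Put
$$E_m=\{b\in R:b_aV^p\subset V^{p-d_a-mn}\ \forall a,p\},\qquad \mathfrak g_m=\{u\in\mathfrak g:uV^p\subset V^{p+mn}\ \forall p\}.$$
Comparing colours, and using the trace pairing, we get
$$R_F=\bigoplus_{m\ge0}E_m,\qquad \mathfrak n=\bigoplus_{m<0}\mathfrak g_m,\qquad\mathfrak n^*=\bigoplus_{m>0}\mathfrak g_m.$$
Moreover,
$$b\in E_m,\ b'\in E_{m'}\quad\Longrightarrow\quad b_ab'_{a^*}\in\mathfrak g_{-1-m-m'}.\tag{3}$$
Write $b^0$ for the component of $b$ in $E_0$.

**Lemma 4.** *A point $b\in R_F$ lies in $U$ if and only if $b^0$ has no nonzero subrepresentation inside $V''$. In particular, $U$ is open in $R_F$.*

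*Proof.* Suppose $b\notin U$. Let $p$ be the first index with $C:=F_p(b)\neq F_p$. By (2), the least $q$ with $C\subset F_q$ is greater than $p$. The image $C'$ of $C$ in $F_q/F_{q-1}=V^q$ is nonzero and has colour $p$. So $q\ge p+n$, and $C'\subset V''$.

If $d_a=0$, then $b_a^0$ preserves $C'$. If $d_a>0$, then $a$ lies in $\Omega$ or changes colour. In that case $b_aC\subset F_{p-1}\subset F_{q-d_a-1}$, so $b^0_aC'=0$. Thus $C'$ is a subrepresentation of $b^0$.

Conversely, the largest subrepresentation of $b^0$ inside $V''$ is graded by $p$, because each $b_a^0$ is homogeneous. Suppose it is nonzero. Let $C'\subset V^q$ be its lowest nonzero piece, and put $p=q-n\geq1$. We have $b_aC'\subset b_a^0C'+F_{p-d_a}$. This lies in $C'+F_p$ if $d_a=0$, and in $F_{p-1}$ if $d_a>0$. So $(F_p+C')/F_{p-1}$ is a subrepresentation of colour $p$ killed by $x$. It is larger than $F_p/F_{p-1}$, so $b\notin U$. $\square$

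**Proposition 5.** *The map $\mu:U\to\mathfrak n$ is a submersion, and*
$$M_*^{T\times L}(Z)=M^*_{T\times L}\cap[Z].$$
*If $M=H$, this module is free over $H^*_{T\times L'}$.*

*Proof.* We check the hypotheses of Lemma 3. Let $u=u_1+\dots+u_k\in\mathfrak n^*$, with $u_m\in\mathfrak g_m$ and $u_k\neq0$. Then $J=u_kV$ is a nonzero graded subspace of $V''$. Put
$$D_u=\{s\in E_{k-1}:s_aJ=0\text{ for all }a\}.$$
These spaces form an equivariant subbundle wherever $k$ and the graded dimension of $J$ are constant. This is condition 2.

For $b\in R_F$ and $s\in D_u$, the difference
$$\mu(b+s)-\mu(b)=\sum_a\varepsilon(a)\big(s_ab_{a^*}+(b_a+s_a)s_{a^*}\big)$$
lies in $\bigoplus_{m\le-k}\mathfrak g_m$ by (3). So it pairs only with $u_k$. Since $s_{a^*}u_k=0$, we obtain
$$\operatorname{tr}(\mu(b+s)u)=\operatorname{tr}(\mu(b)u)+\sum_a\varepsilon(a)\operatorname{tr}(s_a\,b^0_{a^*}\,u_k).\tag{4}$$
This is affine-linear in $s$.

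Let $b\in U$. By Lemma 4, some $b^0_{a^*}$ does not preserve $J$. So some block $g:V_i^p\to V_{i'}^{p'}$ of $b^0_{a^*}u_k$ has image not contained in $J$. Choose $s_a:V_{i'}^{p'}\to V_i^p$ vanishing on $J\cap V_{i'}^{p'}$, with $\operatorname{tr}(s_ag)\ne0$. Set all other blocks of $s$ to zero. Since $p'-p=d_a+(k-1)n$, we have $s\in D_u$. So (4) is non-constant, and condition 1 holds.

Lemma 3 now gives the submersion statement, and the whole proposition for Chow groups.

For homology it remains to check purity. Let $\lambda$ be the $\mathbb G_m$-action of weight $m$ on $E_m$. By (3) and Lemma 4, it retracts $Z$ equivariantly onto the smooth fixed locus $Z_0=Z\cap E_0$.

The space $E_0$ is the representation space of a quiver with vertices $(i,p)$. By Lemma 4, $Z_0=\mathcal C^s$ for the cone $\mathcal C=E_0\cap\mu^{-1}(0)$. So (F3) shows that $X=Z_0/L''$ has pure cohomology.

Since $H^*_{L''}(Z)=H^*(X)$, Lemma 3 with $\Gamma=L''$ shows that $H^*_{L''}\to H^*(X)$ is onto. By Leray–Hirsch, $H^*_{T\times L}(Z)=H^*_{T\times L'}(X)$ is free over $H^*_{T\times L'}$, with a basis coming from $H^*_{L''}$. $\square$

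## 5. Proof of Theorem 1

### 5.1. Zero sections generate

Order the types of coloured flags so that larger values of $\sum_p\dim_{\mathbb C}F_p$ come first, breaking ties arbitrarily. Let $\Lambda_{\le\nu}$ be the union of the images of the $\pi_F$ for flags of type $\le\nu$. It is closed. By (2), it consists of those $b\in\Lambda^\flat(v)$ whose canonical flag has type $\le\nu$.

Let $F$ have type $\nu$. Again by (2), over $\Lambda_{\le\nu}\setminus\Lambda_{<\nu}$ the map $\pi_F$ restricts to a proper bijection from $G\times_PZ$. Such a map induces an isomorphism on $M_*^{T\times G}$. So (F1) gives an exact sequence
$$M_*^{T\times G}(\Lambda_{<\nu})\to M_*^{T\times G}(\Lambda_{\le\nu})\to M_*^{T\times L}(Z).\tag{5}$$

The class $\Phi_\nu(f)$ is defined in the middle group. Since $\mu|_U$ is a submersion, it maps to $f\cap[Z]$. By Proposition 5, these classes fill the last group. By induction on $\nu$, the classes $\Phi_\nu(f)$ span $Y^\flat(v)$.

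In view of (1), this proves (a). It also shows that $Y^1$ is generated by the subspaces $S_{l\delta_i}\cap e_{l\delta_i}$.

In §§5.2–5.3 we work at one vertex $i$ and write $l$ for $l\delta_i$.

### 5.2. A vertex without loops

Here $R=0$. For a complete flag, $\mathfrak n$ induces the cotangent bundle of the flag variety, whose Euler characteristic is $l!$. Hence
$$\Phi_{(1,\dots,1)}(f)=\pm\, l!\,f\cap e_l\qquad(f\in S_l).$$
This proves (b).

### 5.3. A vertex with one loop

Let $x$ have weight $t\ne0$, and let $\dim V=l+1\geq2$. Put $z'=c_1(F_1)$ for flags of type $(1,l)$, and $z''=c_1(V/F_1)$ for flags of type $(l,1)$. We prove the following relation, which is modelled on Lehn's relation for Hilbert schemes [L]:
$$\Phi_{(1,l)}(z'+t)-\Phi_{(l,1)}(z'')=(l+1)\,t\,e_{l+1}.\tag{6}$$
Part (c) follows from it by $S_{l+1}$-linearity and induction on $l$.

Both terms on the left are supported on $\{\operatorname{rk}x\le1\}$. For both flag types, $P$ is transitive on $\mathfrak n\setminus0$. So for $x\neq0$, the map $y\mapsto[x,y]$ from $\operatorname{Lie}P$ to $\mathfrak n$ is onto, and the virtual class is the fundamental class there.

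Both maps $\pi_F$ are isomorphisms over $\Lambda^1(l+1)\cap\{\operatorname{rk}x=1\}$, with inverses given by $F_1=\operatorname{im}x$ and $F_1=\ker x$. On this locus, the isomorphism $x:V/\ker x\to\operatorname{im}x$ gives $z''=z'+t$. So the left side of (6) vanishes there. By (F1), it equals $f\cap e_{l+1}$ for some $f\in S_{l+1}$.

To find $f$, apply $\iota$. With Chern roots $z_1,\dots,z_{l+1}$ of $V$, we have
$$\iota(e_{l+1})=\prod_{j,k}(t+z_j-z_k)\neq0,\qquad \iota\,\Phi_\nu(g)=\int_{G/P}g\cdot\operatorname{eu}(R/R_F)\operatorname{eu}(\mathfrak n\otimes\hbar).$$
Evaluate the two integrals by localization on $G/P=\mathbb P^l$, and divide by $\iota(e_{l+1})$. This gives
$$f=\sum_j\Big((z_j+t)\prod_{k\ne j}\phi(z_j-z_k)-z_j\prod_{k\ne j}\phi(z_k-z_j)\Big),$$
where
$$\phi(w)=\frac{(w+t-\hbar)(w+\hbar)}{w(w+t)}=1-\frac{\kappa}{w(w+t)},\qquad\kappa=\hbar(\hbar-t).$$

Treat $\kappa$ as an indeterminate, and consider $s\prod_k\phi(z_k-s)$ as a function of $s$. Its poles are the points $z_j$ and $z_j+t$. Since $\phi(-w-t)=\phi(w)$, its residues there add up to $-\kappa f/t$. Its expansion at infinity is $s-(l+1)\kappa s^{-1}+O(s^{-2})$. Hence $f=(l+1)t$, which proves (6).

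### 5.4. Localization

Let $M=H$, and let $T$ contain the homotheties. Suppose $X'\subset X$ are closed $T\times G$-stable subsets of $R$, and that $X'$ contains every nilpotent representation in $X$. We claim that
$$H_*^{T\times G}(X')\otimes K\ \xrightarrow{\ \sim\ }\ H_*^{T\times G}(X)\otimes K.\tag{7}$$

A representation is nilpotent if all oriented cycles have trace zero on it. So $X\setminus X'$ has a finite invariant stratification such that, on each stratum, the trace of some cycle is nowhere zero. This trace is $G$-invariant and has a nonzero $T$-weight. That weight therefore annihilates the equivariant homology of the stratum. The long exact sequences give (7).

Nilpotent representations with $\mu=0$ lie in $\Lambda^1(v)$. The pushforwards $Y^1\to Y^0\to Y$ are algebra maps by proper base change, and by (7) they become isomorphisms over $K$. Every loop has nonzero weight, so (d) follows from (b) and (c). $\square$

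## 6. Proof of Theorem 2

**(a)** By Proposition 5, the last term of (5) is pure, even and free over $\Bbbk$. By induction, the long exact sequences break into short exact sequences, and $Y^\flat(v)$ has the same three properties. It is spanned by the algebraic classes $\Phi_\nu(f)$.

**(b)** By (a) and (7), $Y^1$ embeds in $Y^0$. So we may take $\flat=0$.

Let $\mathcal N=\bigcup_FR_F$. Proposition 5 and its proof also apply with no equation imposed, by the case $N=0$ of Lemma 3. Then $Z$ is replaced by $U$, and $X$ by $X^+=(U\cap E_0)/L''$. As in (a), $H_*^{T\times G}(\mathcal N)$ is free over $\Bbbk$ and is filtered with quotients $H_*^{T\times L}(U)$. By (7), it embeds in $S_v$. It therefore suffices to show that each pushforward
$$H_*^{T\times L}(Z)\to H_*^{T\times L}(U)$$
is injective.

This map sends $f\cap[Z]$ to $f\prod_{m\ge1}\eta_m\cap[U]$, where $\eta_m=\operatorname{eu}(\mathfrak g_{-m}\otimes\hbar)$. The action $\lambda$ comes from a central cocharacter of $T\times L$, namely $\theta^{-1}$ times the cocharacter of weight $-p$ on $V^p$. It fixes $U\cap E_0$ and has weight $m-1$ on $\mathfrak g_{-m}\otimes\hbar$. By the Atiyah–Bott lemma [AB, Proposition 13.4], $\eta_m$ is therefore not a zero divisor for $m\ge2$.

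Suppose $f\cap[Z]$ maps to zero. Then $f\eta_1=0$ in $H^*_{T\times L'}(X^+)$, and $\eta_1$ is the class of $X\subset X^+$. Both varieties have projective $T$-fixed loci by (F3), so equivariant integrals are defined by localization. We get
$$\int_Xff'=\int_{X^+}ff'\eta_1=0\qquad\text{for all }f'\in H^*_{T\times L}.$$
By Proposition 5, the classes $f'$ exhaust the free module $H^*_{T\times L'}(X)$. The pairing on this module is nondegenerate, by localization and Poincaré duality on the fixed locus. So $f|_X=0$. This proves that $\iota$ is injective, and torsion-freeness follows.

Finally, $\mathfrak M(v,w)$ parametrizes stable triples $(b,\sigma,\tau)$, with $\sigma:W\to V$, $\tau:V\to W$ and $\mu(b)+\sigma\tau=0$. By definition, the image of the vacuum vector under $\alpha\in Y^\flat(v)$ is obtained by pulling $\alpha$ back to the stable triples $(b,0,\tau)$ and pushing forward to $\mathfrak M(v,w)$.

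Take $w=v$. The open set where $\tau$ is invertible is identified with $R$: normalize $\tau=1$, so that $\sigma=-\mu(b)$. On this open set the image of the vacuum restricts to $\iota(\alpha)$, up to the automorphism of $T\times G$ that accounts for the weight of $\tau$. It is therefore nonzero if $\alpha\neq0$. Since the action is graded by $v$, it is faithful. $\square$
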